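\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\FS}{\mathcal{S}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\bd}{\partial}
\newcommand{\conset}{\{\wedge,\vee\}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{A retract argument for symmetry in the cubical Joyal model structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of three theorems of Doherty: the geometric product of cubical sets is symmetric up to natural weak equivalence in the cubical Joyal model structure; this model structure induces Quillen equivalent ones on cubical sets with symmetries and connections; and it is cartesian monoidal whenever a connection is present. All three follow from one comparison theorem, which we prove by a retract argument. The argument treats cubical sets with and without connections at once, and makes no use of simplicial sets.
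\end{abstract}

\maketitle

\section{Introduction}

Cubical sets, with or without connections, model $(\infty,1)$-categories by way of the \emph{cubical Joyal model structure} \cite{DKLS}. This model structure is built around the \emph{geometric product} $\otimes$, under which a product of cubes is a cube, but which is neither symmetric nor cartesian. Doherty \cite{Doh26} showed that these defects disappear up to homotopy. The purpose of this paper is to give a simpler proof of his three main theorems, in their full generality.

\begin{thm*}[cf Theorem~\ref{symmetry}]
For cubical sets $X$ and $Y$, with or without connections, $X \otimes Y$ and $Y \otimes X$ are joined by a natural zigzag of weak equivalences of the cubical Joyal model structure.
\end{thm*}

\begin{thm*}[cf Theorem~\ref{induced} and Proposition~\ref{agreement}]
If a cube category has a connection and no reversals, then the forgetful functor to minimal cubical sets both left- and right-induces a model structure on its presheaves. These are Quillen equivalent to the cubical Joyal model structures.
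\end{thm*}

\begin{thm*}[cf Theorems~\ref{products} and~\ref{cartesian}]
For cubical sets with at least one kind of connection, the natural map $X \otimes Y \to X \times Y$ is a trivial cofibration of the cubical Joyal model structure, and that model structure is cartesian monoidal.
\end{thm*}

We deduce all three from Theorem~\ref{comparison}, which says that for a suitable inclusion $i$ of one cube category into another having a connection, the natural map
\[
X \otimes Y \longrightarrow X \times i^* i_! Y
\]
is a trivial cofibration. Taking $i$ to be an identity compares the two products, while taking $X$ to be a point gives the unit of $i_! \dashv i^*$.

The proof splits off one coordinate at a time. Put $F_n = X \times i^* i_! \Box^n$. It is enough to show that the evident map $F_{n-1} \otimes \Box^1 \to F_n$ is a weak equivalence. The connection gives a homotopy on $F_n$ which replaces the last coordinate $f$ of a cube by $f \wedge t$. Using only the equations
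\[
f \wedge 0 = 0, \qquad f \wedge 1 = f, \qquad 0 \wedge t = 0, \qquad 1 \wedge t = t,
\]
and the fact that a non-constant monotone $f$ vanishes at the initial vertex, we exhibit our map as a retract of a weak equivalence (Proposition~\ref{cylinder}).

\subsection*{Related work}

The closest work is \cite{Doh26}, and our proof owes two ingredients to it. The cubes of the homotopy just described are Doherty's standard decomposition cubes $N_0(\phi)$, and it is his observation that their critical edges are degenerate \cite[Def.~3.12 \& Lem.~3.19]{Doh26}. The difference lies in how they are used. Doherty attaches the cubes $N_k(\phi)$ one by one inside $i^* i_! \Box^n$. This calls for three nested filtrations and an analysis of which cubes and faces are degenerate or already present. A further argument locates $\Box^m \times \Box^n$ as a decomposition-closed subcomplex, and the case of minimal cubical sets rests on an adaptation of the combinatorics of \cite{Doh23}. We fill boxes in the cylinder $F_n \otimes \Box^1$ instead. There is one box for each cell, whatever the cells may be, and so none of those steps is needed. We neither use nor reprove the technical result on general decomposition-closed subcomplexes \cite[Prop.~3.25]{Doh26}. On the other hand, the comparison between the cubical Joyal model structures with and without connections, which is an input to \cite{Doh26}, becomes a consequence (Proposition~\ref{agreement}).

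For $\infty$-groupoids, contracting a cube by means of a connection is a familiar device. See Maltsiniotis \cite{Mal09} for cartesian products, and Isaacson \cite[\S 5]{Isa11} and Yoshida \cite[\S 9]{Yos15} for the unit of $i_! \dashv i^*$. Such contractions do not settle the matter here, as $\Box^1$ is not contractible in the cubical Joyal model structure. Obtaining anodyne maps as retracts of inclusions into cylinders is a classical technique, going back to Gabriel and Zisman \cite[Ch.~IV]{GZ67}.

\subsection*{Organization of the paper}

Section~\ref{sec-background} fixes notation and states the facts about cubical sets that we assume, all of which predate \cite{Doh26}. Section~\ref{sec-comparison} contains the retract argument and the comparison theorem. We apply the latter to symmetry and induced model structures in Section~\ref{sec-unit}, and to the cartesian product in Section~\ref{sec-cartesian}.

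\section{Background}\label{sec-background}

\subsection{Cube categories and cubical sets}

We use the notation of \cite{Doh26}. Let $\FS = \{\wedge, \vee, \Sigma, \rho, \delta\}$, where these symbols name the following maps between powers of $\zo$:
\[
a \wedge b = \min(a,b), \quad a \vee b = \max(a,b), \quad \Sigma(a,b) = (b,a), \quad \rho(a) = 1-a, \quad \delta(a) = (a,a).
\]
They are the two \emph{connections}, the \emph{symmetry}, the \emph{reversal} and the \emph{diagonal}. For $B \subseteq \FS$, the \emph{cube category} $\Box_B$ is the smallest subcategory of $\Set$ on the objects $\zo^n$, $n \geq 0$, which is closed under products of maps and contains both maps $\zo^0 \to \zo$, the map $\zo \to \zo^0$, and the members of $B$. Thus it contains the \emph{faces}, which insert a constant coordinate, and the \emph{projections} $\sigma_k$, which delete the $k$th coordinate. If $\rho \notin B$, then all of its maps are monotone.

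A map is \emph{active} if none of its coordinate functions is constant. Each map of $\Box_B$ is uniquely an active map of $\Box_B$ followed by a composite of faces: project away the constant coordinates, and then reinsert them.

We write $\cSet_B$ for the category of presheaves on $\Box_B$, with operators acting on the right, and $\Box^n_B$ for its representable objects. The \emph{boundary} $\bd \Box^n_B$ is the union of the proper faces of $\Box^n_B$. The cubes outside it are exactly the active maps into $\zo^n$.

\emph{Throughout, $A$ denotes a subset of $\conset$}, and $\Box^n$ means $\Box^n_A$. The objects of $\cSet_\varnothing$ are the \emph{minimal} cubical sets. The category $\Box_A$ is an Eilenberg--Zilber Reedy category \cite[\S 1.2]{DKLS}, so every inclusion $D \subseteq Y$ in $\cSet_A$ has a \emph{cell presentation}: $Y$ is obtained from $D$ by attaching, in order of dimension, one copy of $\Box^n$ along $\bd \Box^n$ for each non-degenerate $n$-cube of $Y$ outside $D$.

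\subsection{The geometric product}

The \emph{geometric product} is the monoidal structure on $\cSet_A$ which preserves colimits in each variable and extends the product $\Box^m \otimes \Box^n = \Box^{m+n}$ of $\Box_A$. Its unit $\Box^0$ is terminal. Hence $X \otimes Y$ projects to both factors, giving a natural map $X \otimes Y \to X \times Y$.

Let $I = \Box^1$. We write $\pi \colon Y \otimes I \to Y$ for the projection, and $h_0, h_1 \colon Y \to Z$ for the two ends of a map $h \colon Y \otimes I \to Z$. Since $Y$ is the colimit of its cubes, to give such an $h$ is to give a $(k+1)$-cube $h(y \otimes I)$ of $Z$ for each $k$-cube $y$ of $Y$, subject to
\begin{equation}\label{naturality}
h(y\alpha \otimes I) = h(y \otimes I)\,(\alpha \times \id) \qquad \text{for $\alpha$ in $\Box_A$.}
\end{equation}

\subsection{Model structures}

The \emph{open box} $\sqcap^n_{k,\varepsilon} \subseteq \Box^n$ is the union of the faces of codimension one other than the face where coordinate $k$ equals $\varepsilon$. Its \emph{critical edge} is the edge along which all coordinates but the $k$th equal $1 - \varepsilon$. For $n \geq 2$, collapsing this edge to a point in both $\sqcap^n_{k,\varepsilon}$ and $\Box^n$ gives an \emph{inner open box inclusion}. Consequently, if $n \geq 2$ and a map $\sqcap^n_{k,\varepsilon} \to Z$ takes the critical edge to a degenerate edge, then the pushout of $\sqcap^n_{k,\varepsilon} \hookrightarrow \Box^n$ along it is also a pushout of an inner open box inclusion.

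\begin{thm}[Cisinski; Doherty--Kapulkin--Lindsey--Sattler]\label{models}
The category $\cSet_A$ has the following two cofibrantly generated model structures. Each has the monomorphisms as cofibrations and is monoidal with respect to $\otimes$.
\begin{itemize}
\item In the \emph{Grothendieck model structure}, the open box inclusions generate the trivial cofibrations.
\item In the \emph{cubical Joyal model structure}, the inner open box inclusions and the endpoint inclusions of the invertible interval $K$ are trivial cofibrations. The right lifting property against them characterizes the fibrant objects and the fibrations between fibrant objects.
\end{itemize}
\end{thm}

See \cite[Thm.~8.4.38]{Cis06} and \cite[Thm.~1.7]{Cis14} for the first, and \cite[Thms.~4.2 \& 4.16, Cor.~4.11]{DKLS} for the second. The object $K$ appears only in Proposition~\ref{agreement}. All we need to know about it is that it is a colimit of representables along maps of $\Box_\varnothing$, with the same diagram for every $A$.

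As all objects are cofibrant, $\otimes$ preserves monomorphisms and weak equivalences in each variable. We will also use the usual induction on skeleta.

\begin{lem}\label{skeleta}
Let $F, F'$ be functors from $\cSet_A$ to a model category which preserve colimits and take monomorphisms to cofibrations. If a natural transformation $F \Rightarrow F'$ is a weak equivalence at each $\Box^n$, then it is a weak equivalence at every object.
\end{lem}

\begin{proof}
An $n$-skeletal object is a pushout of a coproduct of maps $\bd \Box^n \hookrightarrow \Box^n$ along a map to an $(n-1)$-skeletal object, and $\bd \Box^n$ is $(n-1)$-skeletal. The claim for $n$-skeletal objects therefore follows by induction from the gluing lemma. Any object is the colimit of its skeleta, and both functors take this colimit to a homotopy colimit.
\end{proof}

\section{Comparing products and cube categories}\label{sec-comparison}

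\subsection{The comparison map}

Let $A \subseteq B \subseteq \FS$, and let $i \colon \Box_A \hookrightarrow \Box_B$ be the inclusion. The restriction functor $i^* \colon \cSet_B \to \cSet_A$ has adjoints $i_! \dashv i^* \dashv i_*$, and it preserves and reflects monomorphisms. The cubes of $i_! Y$ are the formal composites $y\phi$ of a cube $y$ of $Y$ with a map $\phi$ of $\Box_B$, modulo $(y\alpha)\phi = y(\alpha\phi)$ for $\alpha$ in $\Box_A$. In particular $i_! \Box^n = \Box^n_B$. Writing $\eta$ for the unit of $i_! \dashv i^*$, we define $\theta_{X,Y}$ for $X, Y \in \cSet_A$ to be the composite
\[
X \otimes Y \longrightarrow X \times Y \xrightarrow{\ X \times \eta\ } X \times i^* i_! Y.
\]
We first dispose of the questions about monomorphisms; compare \cite[\S 3.1]{Doh26}.

\begin{lem}\label{monos}
The functor $i_!$ takes a union of faces of $\Box^n$ to the union of the same faces of $\Box^n_B$, and it preserves monomorphisms. Each $\theta_{X,Y}$ is a monomorphism.
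\end{lem}

\begin{proof}
Any cube of $i_! Y$ can be written as $y\phi$ with $y$ non-degenerate and $\phi$ active: choose a representative with $y$ of least dimension. If $Y$ is a union of faces of $\Box^n$, then such a $y$ is a composite of faces, so $y$ and $\phi$ are determined by their composite in $\Box_B$. Thus $i_! Y \to \Box^n_B$ is injective, with the stated image. In particular $i_!$ preserves boundary inclusions, and so, by cell presentations, all monomorphisms.

Now apply $i_!$ to the cell presentation of an arbitrary $Y$. Each non-degenerate $n$-cube $y$ contributes one copy of $\Box^n_B \setminus \bd\Box^n_B$, the set of active maps. Hence the expression $y\phi$ above is unique. Taking $B = A$ gives the same uniqueness for the cubes of $X$.

Finally, each cube of $X \otimes Y$ has the form $(x \otimes y)(\phi,\psi)$, for an $m$-cube $x$, an $n$-cube $y$ and a map $(\phi,\psi) \colon \zo^k \to \zo^m \times \zo^n$ of $\Box_A$. If $m+n$ is least, then $x,y$ are non-degenerate and $\phi,\psi$ are active. All four are then determined by the image $(x\phi, y\psi)$ of the cube under $\theta_{X,Y}$.
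\end{proof}

\subsection{Recognizing cylinders}

The next result is the heart of the paper. Note that $A$ may be empty.

\begin{prop}\label{cylinder}
Let $j \colon U \otimes I \to Y$, $r \colon Y \to U$ and $h \colon Y \otimes I \to Y$ be maps in $\cSet_A$. Suppose that $rj = \pi$, that $(j_0,j_1) \colon U \sqcup U \to Y$ is a monomorphism, with image $D$, and that
\begin{equation}\label{equations}
h_0 = j_0 r, \qquad h_1 = \id_Y, \qquad h(j_0 \otimes I) = j_0 \pi, \qquad h(j_1 \otimes I) = j.
\end{equation}
Then $j$ is a weak equivalence in the Grothendieck model structure. It is a weak equivalence in the cubical Joyal model structure if, in addition,
\begin{itemize}
\item[$(*)$] every cube $y$ of $Y$ outside $D$ has its initial vertex $y(0,\ldots,0)$ in $j_0 U$.
\end{itemize}
The same holds with the roles of $0$ and $1$ interchanged throughout.
\end{prop}

\begin{proof}
We treat the two model structures together, assuming $(*)$ in the cubical Joyal case. Let $\iota \colon U \to U \otimes I$ be the inclusion of the end at $0$, and form the pushout
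\[
\begin{tikzcd}
(Y \otimes \{0\}) \cup_{D \otimes \{0\}} (D \otimes I) \ar[r,"g"] \ar[d,hook] & U \otimes I \ar[d,"e"] \\
Y \otimes I \ar[r,"q"] & C.
\end{tikzcd}
\]
Here $g$ is $\iota r$ on $Y \otimes \{0\}$, is $\iota\pi$ on $j_0U \otimes I \cong U \otimes I$, and is the identity on $j_1U \otimes I \cong U \otimes I$. These agree on $D \otimes \{0\}$, because $rj_0 = rj_1 = \id$.

\emph{Step 1: $e$ is a trivial cofibration.} By the cell presentation of $D \subseteq Y$, the left vertical map is built by attaching, for each non-degenerate $n$-cube $y$ outside $D$, the cube $y \otimes I$ along
\[
(\Box^n \otimes \{0\}) \cup (\bd\Box^n \otimes I) = \sqcap^{n+1}_{n+1,1}.
\]
So $e$ is built by filling the images of these open boxes, which settles the Grothendieck case. The critical edge of the box for $y$ is $v \otimes I$, where $v$ is the initial vertex of $y$. Under $(*)$ we have $v \in j_0U$. Then $n \geq 1$, as $y$ is outside $D$, and $g$ takes $v \otimes I$ to a degenerate edge. Each filling is therefore a pushout of an inner open box inclusion.

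\emph{Step 2: $q_1 j$ is a weak equivalence.} Let $G$ be obtained from the square $I \otimes I$ by collapsing $(I \otimes \{0\}) \cup (\{0\} \otimes I)$ to a point. Let $a, b \colon I \to G$ be its two remaining edges, $\{1\} \otimes I$ and $I \otimes \{1\}$ respectively:
\[
\begin{tikzcd}
0 \ar[r,equal] \ar[d,equal] & 0 \ar[d,"a"] \\
0 \ar[r,"b"'] & 1.
\end{tikzcd}
\]
The map $a$ is a pushout of $\sqcap^2_{2,1} \hookrightarrow \Box^2$, and $b$ is a pushout of $\sqcap^2_{1,1} \hookrightarrow \Box^2$. In both cases the critical edge is among those collapsed. Hence $a$ and $b$ are trivial cofibrations, and so are $U \otimes a$ and $U \otimes b$.

By the definition of $g$ and the equation $rj = \pi$, the map $q(j \otimes I) \colon U \otimes I \otimes I \to C$ restricts to $e\iota\pi$ on both $U \otimes I \otimes \{0\}$ and $U \otimes \{0\} \otimes I$. As $U \otimes -$ preserves colimits, it descends to a map $w \colon U \otimes G \to C$, and
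\[
w(U \otimes a) = q(j_1 \otimes I) = e, \qquad w(U \otimes b) = q_1 j.
\]
The first equation shows that $w$ is a weak equivalence, and the second then shows that $q_1j$ is one.

\emph{Step 3: $j$ is a retract of $q_1j$.} The first, third and fourth equations of \eqref{equations} say that $h$ extends $jg$. So there is a map $p \colon C \to Y$ with $pq = h$ and $pe = j$. The second equation gives $pq_1 = \id_Y$, and we have a retract diagram
\[
\begin{tikzcd}
U \otimes I \ar[r,equal] \ar[d,"j"'] & U \otimes I \ar[r,equal] \ar[d,"q_1j"] & U \otimes I \ar[d,"j"] \\
Y \ar[r,"q_1"] & C \ar[r,"p"] & Y.
\end{tikzcd}
\]
Thus $j$ is a weak equivalence.

The definitions of open boxes and critical edges are symmetric in $0$ and $1$, so the last assertion has the same proof.
\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{comparison}
Let $A \subseteq B \subseteq \FS$, where $A \subseteq \conset$ and $B$ contains $\wedge$ or $\vee$. For all $X, Y \in \cSet_A$, the map
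\[
\theta_{X,Y} \colon X \otimes Y \longrightarrow X \times i^* i_! Y
\]
is a trivial cofibration in the Grothendieck model structure. If $\rho \notin B$, it is a trivial cofibration in the cubical Joyal model structure.
\end{thm}

\begin{proof}
Fix $X$. By Lemma~\ref{monos}, $\theta_{X,Y}$ is a monomorphism, and $X \times i^*i_!(-)$ preserves monomorphisms, as does $X \otimes -$. Both functors also preserve colimits. By Lemma~\ref{skeleta}, it suffices to show that
\[
\theta_n = \theta_{X,\Box^n} \colon X \otimes \Box^n \longrightarrow F_n = X \times i^*\Box^n_B
\]
is a weak equivalence for each $n$. We use induction on $n$; the map $\theta_0$ is an isomorphism.

Let $n \geq 1$, and suppose that $\wedge \in B$. Write a $k$-cube of $F_n$ as $(x,\psi,f)$, where $x \in X_k$ and $(\psi,f) \colon \zo^k \to \zo^{n-1} \times \zo$ is a map of $\Box_B$. With $(s,t)$ ranging over $\zo^k \times \zo$, define
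\begin{align*}
r &\colon F_n \to F_{n-1}, & r(x,\psi,f) &= (x,\psi), \\
j &\colon F_{n-1} \otimes I \to F_n, & j\big((x,\psi) \otimes I\big) &= \big(x\sigma_{k+1},\ (s,t) \mapsto (\psi(s),\, t)\big), \\
h &\colon F_n \otimes I \to F_n, & h\big((x,\psi,f) \otimes I\big) &= \big(x\sigma_{k+1},\ (s,t) \mapsto (\psi(s),\, f(s) \wedge t)\big).
\end{align*}
The two functions displayed are $\psi \times \id$ and $(\id \times \wedge) \circ ((\psi,f) \times \id)$, so they belong to $\Box_B$. The formulas for $j$ and $h$ satisfy \eqref{naturality}, since $\alpha \times \id$ acts only on $s$.

We check the hypotheses of Proposition~\ref{cylinder}. Clearly $rj = \pi$. We have $j_\varepsilon(x,\psi) = (x,\psi,\varepsilon)$, so $(j_0,j_1)$ is a monomorphism, and its image consists of the cubes with $f$ constant. The equations \eqref{equations} read
\[
f \wedge 0 = 0, \qquad f \wedge 1 = f, \qquad 0 \wedge t = 0, \qquad 1 \wedge t = t.
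\]
If $\rho \notin B$, then $f$ is monotone, so a non-constant $f$ has $f(0,\ldots,0) = 0$; this is $(*)$. Therefore $j$ is a weak equivalence. If instead $\vee \in B$, we reach the same conclusion by using $f(s) \vee t$ in the definition of $h$ and interchanging $0$ and $1$.

Finally, $\theta_n = j \circ (\theta_{n-1} \otimes I)$. Indeed, for $x \in X_k$ both sides send $x \otimes \Box^n$ to $(x\pr_1, \pr_2)$, where $\pr_1$ and $\pr_2$ are the projections of $\zo^k \times \zo^n$, and these cubes generate $X \otimes \Box^n$. Since $- \otimes I$ preserves weak equivalences, the induction is complete.
\end{proof}

\section{The unit and induced model structures}\label{sec-unit}

Setting $X = \Box^0$ in Theorem~\ref{comparison} gives the following.

\begin{cor}[{cf \cite[Prop.~4.1]{Doh26}}]\label{unit}
For $A$ and $B$ as in Theorem~\ref{comparison}, the unit $Y \to i^*i_!Y$ is a trivial cofibration in the Grothendieck model structure, and also in the cubical Joyal model structure if $\rho \notin B$. \qed
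\end{cor}

\begin{thm}[{cf \cite[Thm.~4.3]{Doh26}}]\label{symmetry}
For any $A \subseteq \conset$ and $X, Y \in \cSet_A$, the objects $X \otimes Y$ and $Y \otimes X$ are joined by a cospan of trivial cofibrations of the cubical Joyal model structure, natural in $X$ and $Y$.
\end{thm}

\begin{proof}
Let $B = A \cup \{\wedge, \Sigma\}$. Exchanging the two blocks of coordinates gives a natural isomorphism $i_!(X \otimes Y) \cong i_!(Y \otimes X)$ for representable $X$ and $Y$. It extends to all $X$ and $Y$, as both sides preserve colimits in each variable. By Corollary~\ref{unit}, the required cospan is
\[
X \otimes Y \xrightarrow{\ \eta\ } i^*i_!(X \otimes Y) \cong i^*i_!(Y \otimes X) \xleftarrow{\ \eta\ } Y \otimes X. \qedhere
\]
\end{proof}

We turn to induced model structures. Let $\mathsf{M}$ be a combinatorial model category, let $\mathsf{C}$ be locally presentable, and let $F \colon \mathsf{C} \to \mathsf{M}$ have a left adjoint $L$ and a right adjoint. A model structure on $\mathsf{C}$ is \emph{right-induced} (resp.\ \emph{left-induced}) if $F$ creates its weak equivalences and its fibrations (resp.\ cofibrations). We use the two standard existence criteria.
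\begin{itemize}
\item The right-induced model structure exists if $F$ takes every transfinite composite of pushouts of maps $Lu$, with $u$ a trivial cofibration, to a weak equivalence. Its cofibrations are then generated by the images under $L$ of cofibrations \cite[Thm.~11.3.2]{Hir03}.
\item The left-induced model structure exists if $Fp$ is a weak equivalence whenever $p$ has the right lifting property against all maps that $F$ takes to cofibrations \cite[Thm.~2.23]{BHKKRS}.
\end{itemize}
Doherty's theorem is the case $A = \varnothing$ of the next result.

\begin{thm}[{cf \cite[Thm.~4.7]{Doh26}}]\label{induced}
Let $A$ and $B$ be as in Theorem~\ref{comparison}. Give $\cSet_A$ either the Grothendieck model structure or, provided $\rho \notin B$, the cubical Joyal model structure. Then $\cSet_B$ has model structures right-induced and left-induced by $i^*$. For each of them, both $i_! \dashv i^*$ and $i^* \dashv i_*$ are Quillen equivalences. The identity functor is a left Quillen equivalence from the right-induced structure to the left-induced one.
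\end{thm}

\begin{proof}
The functor $i^*i_!$ preserves trivial cofibrations, by Lemma~\ref{monos} and Corollary~\ref{unit}. Since $i^*$ preserves colimits, the first criterion holds. If $p$ lifts against all monomorphisms, then so does $i^*p$, because $i_!$ preserves monomorphisms. Thus $i^*p$ is a trivial fibration, and the second criterion holds.

The two structures have the same weak equivalences. The left-induced cofibrations are the monomorphisms, and these include the right-induced cofibrations by Lemma~\ref{monos}. This proves the claim about the identity functor. For the right-induced structure, $i_! \dashv i^*$ is a Quillen adjunction whose right adjoint creates weak equivalences and whose unit is a weak equivalence, so it is a Quillen equivalence. Composing with the identity gives the same for the left-induced structure. Lastly, for either structure $i^*$ preserves cofibrations and weak equivalences, and we have just seen that it induces an equivalence of homotopy categories. So $i^* \dashv i_*$ is a Quillen equivalence too.
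\end{proof}

When $B \subseteq \conset$, the category $\cSet_B$ already has the model structures of Theorem~\ref{models}, which we call \emph{standard}. The following shows that the four standard cubical Joyal model structures are Quillen equivalent to one another, and hence to all of the induced ones.

\begin{prop}[{cf \cite{Doh23}, \cite[Thm.~3.2]{Doh26}}]\label{agreement}
If $B \subseteq \conset$ in Theorem~\ref{induced}, then the left-induced model structure on $\cSet_B$ is the corresponding standard one.
\end{prop}

\begin{proof}
The cofibrations agree, and all objects are cofibrant. By \cite[Prop.~7.15]{JT07}, a left adjoint out of a standard structure is left Quillen if it preserves cofibrations and takes the trivial cofibrations listed in Theorem~\ref{models} to trivial cofibrations. By Lemma~\ref{monos} and preservation of colimits, $i_!$ takes the list for $A$ to the list for $B$. Hence $i_!$ is left Quillen for the standard structures. As $i_!$ is also left Quillen into the left-induced structure, the list for $B$ consists of left-induced trivial cofibrations. So the identity is left Quillen from the standard structure to the left-induced one, and every standard weak equivalence is an induced one.

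Conversely, the counit $i_!i^* \Rightarrow \id$ at $\Box^n_B = i_!\Box^n$ is a retraction of the standard weak equivalence $i_!\eta$. By Lemma~\ref{skeleta}, applied to $\cSet_B$, the counit is a standard weak equivalence at every object. If $i^*f$ is a weak equivalence, then $i_!i^*f$ is a standard weak equivalence, and therefore so is $f$.
\end{proof}

\section{Cartesian monoidality}\label{sec-cartesian}

In this section $A$ is a non-empty subset of $\conset$, and $\cSet_A$ carries either the cubical Joyal or the Grothendieck model structure.

\begin{thm}[{cf \cite[Cor.~5.10]{Doh26}}]\label{products}
For all $X, Y \in \cSet_A$, the natural map $X \otimes Y \to X \times Y$ is a trivial cofibration.
\end{thm}

\begin{proof}
Take $B = A$ in Theorem~\ref{comparison}.
\end{proof}

\begin{thm}[{cf \cite[Thms.~5.12 \& 5.13]{Doh26}}]\label{cartesian}
The cubical Joyal and Grothendieck model structures on $\cSet_A$ are monoidal with respect to the cartesian product.
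\end{thm}

\begin{proof}
By Theorem~\ref{products}, the cartesian product preserves weak equivalences in each variable, because $\otimes$ does. Let $u \colon X \to X'$ and $v \colon Y \to Y'$ be monomorphisms. Their pushout product is the second map in
\[
X' \times Y \longrightarrow (X' \times Y) \cup_{X \times Y} (X \times Y') \longrightarrow X' \times Y',
\]
and it is a monomorphism, as in any presheaf category. If $v$ is a weak equivalence, then the first map is a pushout of the trivial cofibration $X \times v$, and the composite is the weak equivalence $X' \times v$. So the second map is a weak equivalence. The case of $u$ is symmetric, and the unit $\Box^0$ is cofibrant.
\end{proof}

The remaining comparison map of \cite[Cor.~5.10]{Doh26} is now easily handled as well.

\begin{cor}
Suppose that $A \cup \{\Sigma, \delta\} \subseteq B$ and $\rho \notin B$. Then the map $X \times Y \to i^*i_!(X \otimes Y)$ which sends a pair of $n$-cubes $(x,y)$ to the restriction of $x \otimes y$ along the diagonal $\zo^n \to \zo^{2n}$ is a trivial cofibration.
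\end{cor}

\begin{proof}
In $\Box_B$, the object $\zo^{m+n}$ is the categorical product of $\zo^m$ and $\zo^n$. Hence the map $i_!(X \otimes Y) \to i_!X \times i_!Y$ induced by the projections is invertible for representable $X$ and $Y$, and so for all $X$ and $Y$ by passage to colimits. Under this isomorphism the given map becomes $\eta_X \times \eta_Y$, which is a trivial cofibration by Corollary~\ref{unit} and Theorem~\ref{cartesian}.
\end{proof}

\end{document}
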